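# Two-agent LQG teams: an exact test for linear optimality and the exact many-copy solution

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study linear-quadratic-Gaussian (LQG) teams of two agents with nonclassical information, in arbitrary dimensions and with an arbitrary nonnegative quadratic cost. We prove that a stationary linear strategy is globally optimal if and only if a linear matrix inequality in one scalar unknown is feasible. We also show that the optimal performance over many independent copies, with a message embedded at any rate, is given exactly by a convex log-determinant program. This solves the information-embedding problem of Grover, Wagner and Sahai. For Witsenhausen's counterexample we find the exact second-order term in the number of copies. Finally, we show that the coding scheme which is optimal for Gaussian teams can be strictly suboptimal over finite alphabets.

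## 1. Problem and results

### 1.1 The model

Let $S$ and $Z$ be independent standard Gaussian vectors of arbitrary dimensions. Agent 1 sees $S$ and chooses a vector $U$. Agent 2 sees
$$Y=AS+BU+Z$$
and chooses a vector $V$. They minimize $\mathbb E\,c(S,U,Z,V)$, where $c(\xi)=\xi^TC\xi$ and $C\succeq0$. Strategies are arbitrary measurable maps with square-integrable actions. We assume $B\ne0$, since otherwise there is no signaling.

This is the general LQG team of two agents acting once each, provided that the second observation has nonsingular covariance given the first observation and action. To reach this form, whiten the first observation and the residual noise. Randomness independent of $(S,Z)$ only adds a constant to the cost.

Witsenhausen's counterexample [1] is the scalar case
$$Y=\sigma S+U+Z,\qquad c=k^2u^2+(\sigma s+u-v)^2. \tag{W}$$

In the *$n$-copy problem*, the agents act jointly on $n$ independent copies. We write $J_n$ for the optimal cost per copy. In the version *with rate $R$*, agent 1 also knows an independent message $M$, uniform on $\lceil e^{nR}\rceil$ values, which agent 2 must decode with vanishing error probability.

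Logarithms are natural, and $|x|_\Omega^2=x^T\Omega x$.

### 1.2 Previous results

**Linear optimality.** The classical results are sufficient conditions, notably partially nested information [2] and, in a scalar family, the absence of a product term between the two actions [3]. Wu and Verdú [4] left exact linear optimality open even for (W). Lu and Li [5] recently settled that case: linear control is optimal for the scalar problem (W) exactly when $k\ge k_c(\sigma)$, for an explicit threshold $k_c$. I know of no necessary and sufficient condition for general two-agent teams.

**Many copies.** Grover and Sahai [6] combined linear control with dirty-paper coding [7] to approximate the limit for (W) within a constant factor. Choudhuri and Mitra [8] reported that this scheme is optimal for (W) at $R=0$, and I do not claim that case as new.

For general $R$, Grover, Wagner and Sahai [9] determined the cost within a factor of 16, and exactly when the estimation error is zero. Scalar state amplification is solved [10]. For its versions with noisy state observations [11] and correlated interference [12], those papers give inner and outer bounds. For finite $n$, (W) has constant-factor approximations [13].

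### 1.3 New results

Fix a linear pair $U=FS$, $V=GY$, and put
$$H=A+BF,\qquad \Sigma=I+HH^T.$$
Call the pair *stationary* if $(F,G)$ is a critical point of the cost among linear pairs. Constant offsets cannot lower the cost, so affine pairs need no separate treatment.

**Theorem 1 (linear optimality).** The following are equivalent.

(a) The pair is optimal among all strategies for $n=1$.

(b) The pair is stationary, and
$$c(s,u,0,v)\ge c(s,Fs,0,GHs)\quad\text{whenever}\quad |As+Bu|^2_{\Sigma^{-1}}>|s|^2 .$$

(c) The pair is stationary, and there is $\lambda\ge0$ such that for all $s,u,v$,
$$c(s,u,0,v)-c(s,Fs,0,GHs)\ \ge\ \lambda\big(|As+Bu|^2_{\Sigma^{-1}}-|s|^2\big).$$

(d) The pair, applied copy by copy, is optimal for every $n$.

Condition (c) is a linear matrix inequality in $\lambda$. One consequence is that if coding over many copies beats a linear strategy, then some nonlinear strategy already beats it on a single copy.

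For the many-copy problem, let $\xi_i=(S_i,U_i,Z_i,V_i)$. Call a matrix $K$ *achievable at rate $R$* if $\frac1n\sum_i\mathbb E\,\xi_i\xi_i^T\to K$ along some sequence of rate-$R$ strategies. Define
$$\mathcal K=\{K\succeq0:\ K_{SS}=I,\ K_{ZZ}=I,\ K_{SZ}=0,\ K_{UZ}=0\},$$
$$\Phi(K)=\tfrac12\log\det K_Y+\tfrac12\log\det K_{S|Y,V}.$$
Here $K_Y$ is the second-moment matrix of $AS+BU+Z$, and $K_{S|Y,V}$ is the error matrix of the best linear estimate of $S$ from $(Y,V)$. Both are computed from $K$.

**Theorem 2 (many copies).** The function $\Phi$ is concave. A matrix $K$ is achievable at rate $R$ if and only if $K\in\mathcal K$ and $\Phi(K)\ge R$. In particular,
$$\lim_{n\to\infty}J_n=\inf_nJ_n=J_\infty:=\inf\{\operatorname{tr}CK:\ K\in\mathcal K,\ \Phi(K)\ge0\}.$$

This covers the problems of [9–12] and their multi-antenna versions. In the scalar case it becomes explicit.

**Corollary 3.** Let $Y=\sigma S+U+Z$, let agent 1 have power $P\ge e^{2R}-1$, and let agent 2 estimate $\mu S+\nu Z$. The least asymptotic mean-square error at rate $R$ is
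$$\min_{\substack{(a-\sigma)^2+b\le P\\ b\ge e^{2R}-1}}\ \frac1{(1+b)^2}\left[\left(\frac{e^R\,|\mu(1+b)-\nu a|}{\sqrt{1+a^2+b}}-|\nu|\sqrt{b(1+b-e^{2R})}\right)^{+}\right]^2 .$$

Estimating the modified host $Y-Z$ is equivalent to estimating $Z$. So $(\mu,\nu)=(0,1)$ gives the function $\mathrm{MMSE}(P,R)$ of [9] exactly.

Next consider (W) at finite $n$. Define $d,\tau>0$, with $\gamma=1+d$, by
$$\frac\tau\sigma=1+\frac1{\gamma\tau^2},\qquad k^2=d\gamma(\gamma+\tau^{-2}),\tag{1}$$
and put $\kappa=1-d^2-\tau^{-2}$. The solution is unique. Indeed, the first equation makes $\tau$ a decreasing function of $d$, and the right side of the second then increases from $0$ to $\infty$.

It follows that $\kappa$ decreases with $k$. The curve $\kappa=0$ is
$$k^2=d(2-d)(1+d)^2,\qquad \sigma^{-2}=(2-d)^2(1-d^2),\qquad 0<d<1. \tag{2}$$
This is the threshold of [5], whose parameter is $q=1-d$. Hence, for $\kappa\le0$, [5] and Theorem 1 give $J_n=J_\infty$ for all $n$.

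**Theorem 4 (second-order term).** For (W) with $\kappa>0$,
$$J_n=j_*+\big(2d\gamma+o(1)\big)\sqrt{\Big(\kappa-\frac{\kappa^2}2\Big)\frac{\log n}n},\qquad j_*=k^2\Big[(\tau-\sigma)^2-1+\frac{2\sigma}{\gamma\tau}\Big]+d^2.$$

Theorem 2 is attained by hybrid coding. For a general memoryless channel with input $X$ and an i.i.d. state $S$ known noncausally to the encoder, that scheme achieves message rate $R$ and state distortion $D$ whenever
$$R<I(T;Y)-I(T;S),\qquad D>\mathbb E\,\delta(S,v(T,Y)),\qquad T-(S,X)-Y. \tag{3}$$
The true rate–distortion region, and the more general coordination region, are listed as open in [14–16].

**Theorem 5.** There is a finite-alphabet channel for which the closure of (3) is strictly smaller than the achievable region.

These results concern two agents acting once each. They do not identify the optimal single-copy controller when it is nonlinear.

## 2. Proof of Theorem 1

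**Lemma 6.** Let $\Sigma,\Omega\succ0$ have equal determinants, and let $\hat S(Y)$ be square-integrable. Let $Q$ be the law under which $Y\sim N(0,\Sigma)$ and $S\mid Y\sim N(\hat S(Y),\Omega^{-1})$. For every strategy,
$$\mathbb E\big[|Y|^2_{\Sigma^{-1}}+|S-\hat S|^2_\Omega-|S|^2-|Z|^2\big]=2D(P_{SY}\|Q)\ge0.$$

*Proof.* The bracket equals $2\log(dP_{SY}/dQ)$, because the normalizing constants cancel. ∎

**(a) ⇒ (b).** Stationarity is clear. For the inequality we modify the strategy far out in the tail, an idea that Lu and Li [5] use for (W).

Suppose that $y=As+Bu$ satisfies $|y|^2_{\Sigma^{-1}}>|s|^2$, while
$$\eta:=c(s,Fs,0,GHs)-c(s,u,0,v)>0.$$
For large $t$, let $\mathcal A=\{|S-ts|\le1\}$, and let $\mathcal B$ be the ball of radius $\sqrt t$ about $ty$. Agent 1 plays $tu$ on $\mathcal A$, and agent 2 plays $tv$ when $Y\in\mathcal B$. Otherwise they use the linear pair. Note that
$$\Pr(\mathcal A)=\exp\big(-t^2|s|^2/2+O(t)\big).$$

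Given $\mathcal A$, the old expected cost is $t^2c(s,Fs,0,GHs)+O(t)$. The new observation is $ty+A(S-ts)+Z$, which lies in $\mathcal B$ with probability tending to 1. Also $|V|=O(t+|Z|)$ throughout $\mathcal A$. So the new conditional cost is $t^2c(s,u,0,v)+o(t^2)$.

Off $\mathcal A$, the cost changes only if $Y_0:=HS+Z$ lies in $\mathcal B$. Since $Y_0\sim N(0,\Sigma)$,
$$\Pr(Y_0\in\mathcal B)\le\exp\big(-t^2|y|^2_{\Sigma^{-1}}/2+O(t^{3/2})\big)=o(\Pr\mathcal A).$$
Gaussian regression gives $\mathbb E[c(S,FS,Z,tv)\mid Y_0]=O(t^2)$, uniformly for $Y_0\in\mathcal B$.

The total change in cost is therefore at most $t^2\Pr(\mathcal A)(-\eta+o(1))$. This is negative for large $t$, contradicting (a).

**(b) ⇒ (c).** The S-lemma [17] states the following. If $q_1,q_2$ are quadratic forms, $q_2(x_0)>0$ for some $x_0$, and $q_1\ge0$ on $\{q_2\ge0\}$, then $q_1\ge\lambda q_2$ for some $\lambda\ge0$.

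It suffices to know that $q_1\ge0$ on $\{q_2>0\}$, because a zero $x$ of $q_2$ can be perturbed into this set as $x\pm\epsilon x_0$. Apply this with $q_2=|As+Bu|^2_{\Sigma^{-1}}-|s|^2$, which is positive when $s=0$ and $Bu\ne0$.

**(c) ⇒ (d).** Let $\Omega=I+H^TH$, so that $\det\Omega=\det\Sigma$. With $y=As+Bu+z$, put
$$\tilde u=u-Fs,\qquad \tilde v=v-Gy,\qquad e=s-\Omega^{-1}H^Ty.$$
Since $y=Hs+B\tilde u+z$, substitution and completion of the square give
$$\Omega e=s-H^Tz-H^TB\tilde u,\qquad |s|^2+|B\tilde u+z|^2=|y|^2_{\Sigma^{-1}}+|e|^2_\Omega. \tag{4}$$

In the coordinates $(s,z,\tilde u,\tilde v)$, write
$$c=c_0(s,z)+2\langle\tilde u,\ell_1(s,z)\rangle+2\langle\tilde v,\ell_2(s,z)\rangle+q_0(\tilde u,\tilde v).$$
Here $\ell_1,\ell_2$ are linear, $q_0$ is quadratic, and $c_0$ is the cost under the linear pair.

Stationarity in $F$ and $G$ means $\mathbb E\,\ell_1S^T=0$ and $\mathbb E\,\ell_2(HS+Z)^T=0$. Thus $\ell_1=\Lambda_1z$ and $\ell_2=\Lambda(s-H^Tz)$ for some matrices $\Lambda_1,\Lambda$. By (4),
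$$c-c_0=2\langle\tilde u,\Lambda_1z\rangle+2\langle\Lambda^T\tilde v,\Omega e\rangle+q(\tilde u,\tilde v), \tag{5}$$
where $q=q_0+2\langle\tilde v,\Lambda H^TB\tilde u\rangle$.

At $z=0$ the variables $(e,\tilde u,\tilde v)$ are free, and (c) reads
$$2\langle\Lambda^T\tilde v,\Omega e\rangle+q(\tilde u,\tilde v)\ge\lambda\big(|B\tilde u|^2-|e|_\Omega^2\big). \tag{6}$$

Under any strategy, the first term on the right of (5) has mean zero. If $\lambda=0$, then (6) forces $\Lambda=0$ and $q\ge0$, so $\mathbb Ec\ge\mathbb Ec_0$.

If $\lambda>0$, put $w=\Lambda^T\tilde v/\lambda$. Taking $e=-w$ in (6) gives
$$q(\tilde u,\tilde v)\ge\lambda\big(|B\tilde u|^2+|w|^2_\Omega\big).$$
Evaluate (5) under an arbitrary strategy, and use (4) and $\mathbb E\langle B\tilde U,Z\rangle=0$:
$$\begin{aligned}\mathbb Ec-\mathbb Ec_0&\ge\lambda\,\mathbb E\big[|e+w|^2_\Omega-|e|^2_\Omega+|B\tilde U|^2\big]\\&=\lambda\,\mathbb E\big[|e+w|^2_\Omega+|Y|^2_{\Sigma^{-1}}-|S|^2-|Z|^2\big].\end{aligned}$$
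Now $e+w$ equals $S$ minus a function of $Y$, so Lemma 6 shows that this is nonnegative.

For $n$ copies, sum the pointwise relations over the copies and apply Lemma 6 to the whole block.

**(d) ⇒ (a)** is immediate. ∎

By (4) and (5), minimizing over $e$ puts the inequality in (b) in the compact form
$$q(\tilde u,\tilde v)\ge2\,|B\tilde u|\,|\Lambda^T\tilde v|_\Omega\qquad\text{for all }\tilde u,\tilde v. \tag{7}$$

**Example: Witsenhausen's problem.** Write $H=a$ and $t=a/\sqrt{1+a^2}$. Stationarity means $G=t^2$ and $k^2(\sigma-a)=a/(1+a^2)^2$. One finds
$$|\Lambda\tilde v|_\Omega=t|\tilde v|,\qquad q=\big(k^2+(1-t^2)^2\big)\tilde u^2-2\tilde u\tilde v+\tilde v^2.$$
So (7) says that $k^2\ge t(2-t)(1+t)^2$. Equality traces the curve (2), in agreement with [5].

**Example: one source, two channels.** Let $S$ be scalar, $Y=U+Z\in\mathbb R^2$, and $c=k^2|u|^2+(s-v)^2$. Up to rotation, a nonzero stationary pair has $F=(a,0)^T$ and $k^2=D^2$, where $D=1/(1+a^2)$. Then (b) fails at $s=v=1$ and $u=(a,x)$ whenever $D<x^2<1$. Thus no linear code of nonzero power minimizes this cost, however low the signal-to-noise ratio.

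## 3. Proof of Theorem 2 and Corollary 3

The matrix $K_{S|Y,V}$ is the minimum, in the positive semidefinite order, of the error matrices of all linear estimates. Each of those matrices is linear in $K$. Hence $\Phi$ is an infimum of concave upper semicontinuous functions, and has both properties itself.

### 3.1 Converse

Boldface denotes $n$-blocks. The averaged second-moment matrix $K^{(n)}$ of any strategy lies in $\mathcal K$. Since $\mathbf V$ is a function of $\mathbf Y$, the Gaussian maximum-entropy bound gives
$$I(\mathbf S,M;\mathbf Y)=h(\mathbf Y)-h(\mathbf Z)\le\tfrac n2\log\det K^{(n)}_Y,$$
$$I(\mathbf S;\mathbf Y)=h(\mathbf S)-h(\mathbf S\mid\mathbf Y)\ge-\tfrac n2\log\det K^{(n)}_{S|Y,V}.$$
Subtracting,
$$n\Phi(K^{(n)})\ge I(M;\mathbf Y\mid\mathbf S)\ge I(M;\mathbf Y).$$
The right side is nonnegative for every $n$, which proves $J_n\ge J_\infty$. By Fano's inequality it is also at least $nR-o(n)$. Upper semicontinuity then gives $\Phi(K)\ge R$.

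### 3.2 An auxiliary variable that meets the converse

**Lemma 7.** Let $(S,U,Z,V)$ be centered Gaussian with covariance $K\in\mathcal K$, and suppose $\Phi(K)>-\infty$. There is a jointly Gaussian $T$ such that:

1. $Z$ is independent of $(S,U,T)$.
2. $V=W+LY$, where $W$ is a subvector of $T$ and $L$ is a matrix.
3. $I(T;Y)-I(T;S)=\Phi(K)$, and both terms are finite.

*Proof.* Put $L=K_{VZ}$ and $W=V-LY$. Since $\operatorname{Cov}(Y,Z)=I$, the noise $Z$ is independent of $(S,U,W)$.

By regression, write
$$AS+BU=G_1S+G_2W+N,$$
with $N$ independent of $(S,W)$. Following Costa [7], set $\Gamma=K_N(K_N+I)^{-1}$ and
$$T=(W,\ N+\Gamma G_1S).$$
Properties 1 and 2 hold by construction.

The vector $N'=N-\Gamma(N+Z)$ is uncorrelated with $S$, $W$ and $N+Z$. It is therefore independent of $(S,W,Y)$. The second component of $T$ equals $N'+\Gamma(Y-G_2W)$, so
$$I(S;T,Y)=I(S;W,Y)=I(S;V,Y)=-\tfrac12\log\det K_{S|Y,V}.$$
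Also, $AS+BU$ is a function of $(S,T)$, so $I(S,T;Y)=\frac12\log\det K_Y$. These two finite quantities dominate $I(T;S)$ and $I(T;Y)$, respectively. The chain rule gives
$$I(T;Y)-I(T;S)=I(S,T;Y)-I(S;T,Y)=\Phi(K).\qquad∎$$

### 3.3 Coding

We use the following published result.

**Poisson matching lemma (Li and Anantharam [18]).** Let $p_x$ and $q_y$ be measurable families of probability densities with respect to one reference measure on a Polish space. There are a random codebook $\Pi$ and selection rules $T=T(\Pi,X)$ and $\hat T=\hat T(\Pi,Y)$ with the following property. Suppose $X$ is independent of $\Pi$, and $Y$ is generated from $(X,T)$ using fresh randomness. Then $T$ has conditional density $p_X$ given $X$, and
$$\Pr(\hat T\ne T)\le\mathbb E\min\{1,\ p_X(T)/q_Y(T)\}.$$

Suppose first that $\Phi(K)>R$, and take $T$ from Lemma 7. Apply the matching lemma to pairs (block, message), with reference measure $P_T^{\otimes n}\times\mathrm{Unif}$. Agent 1 selects according to $P_{T|S}^{\otimes n}\times\delta_M$, and agent 2 according to $P_{T|Y}^{\otimes n}\times\mathrm{Unif}$. Agent 1 then draws $\mathbf U$ from $P_{U|S,T}^{\otimes n}$.

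By property 1, the tuples $(S_i,T_i,U_i,Z_i)$ are i.i.d. with the Gaussian law of Lemma 7. Writing $\iota$ for information density, the probability of an error in $(\mathbf T,M)$ is at most
$$\mathbb E\min\Big\{1,\ \lceil e^{nR}\rceil\exp\sum_i\big(\iota(T_i;S_i)-\iota(T_i;Y_i)\big)\Big\}.$$
This tends to zero by property 3 and the law of large numbers.

Agent 2 plays $V_i=\hat W_i+LY_i$, after replacing $\hat{\mathbf W}$ by zero if $|\hat{\mathbf W}|^2>n(1+\mathbb E|W|^2)$. The empirical matrix $\hat K=\frac1n\sum_i\xi_i\xi_i^T$ then converges to $K$ in probability. The truncation makes it uniformly integrable, so it converges in $L^1$.

Fix a realization of the codebook and of agent 1's private randomness for which $\mathbb E\|\hat K-K\|+\Pr(\hat M\ne M)$ is at most its average. This gives deterministic strategies achieving $K$.

Finally suppose $\Phi(K)=R$. Let $K'$ correspond to $V=0$ and an independent action $U\sim N(0,tI)$. Then $\Phi(K')=\frac12\log\det(I+tBB^T)>R$ for large $t$. By concavity, $(1-\epsilon)K+\epsilon K'$ is achievable for every $\epsilon\in(0,1)$. A diagonal argument achieves $K$. ∎

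### 3.4 Proof of Corollary 3

View $K$ as a Gram matrix. Write $\sigma S+U=aS+N$, where $N\perp S,Z$ and $\|N\|^2=b$. The power is $(a-\sigma)^2+b$, and $y:=\|Y\|^2=1+a^2+b$.

Let $\Xi=\mu S+\nu Z$, and let a prime denote projection orthogonal to $Y$. Then
$$\|S'\|^2=\frac{1+b}y,\qquad \langle S',\Xi'\rangle=\frac{\mu(1+b)-\nu a}y,\qquad \|S'\|^2\|\Xi'\|^2-\langle S',\Xi'\rangle^2=\frac{\nu^2b}y.$$

The constraint $\Phi\ge R$ says that $b\ge e^{2R}-1$ and that the lines through $V'$ and $S'$ make an angle of at least
$$\alpha=\arcsin\big(e^R/\sqrt{1+b}\big).$$
Here $V'=0$ counts as orthogonal to every line. For a given line $V'$, the least root-mean-square error is $\|\Xi'\|\sin\angle(\Xi',V')$.

Let $\beta$ be the angle between the lines through $S'$ and $\Xi'$. By the triangle inequality for angles, the minimum error is $\|\Xi'\|\sin((\alpha-\beta)^+)$, attained in a plane containing both lines. Expanding the sine gives the formula. If $\Xi'=0$, both the error and the formula vanish. ∎

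The formula also holds under the per-message power constraint of [9]. Since $\hat K$ converges in $L^1$, agent 1 can meet that constraint by playing zero on an event of vanishing probability.

## 4. Proof of Theorem 4

In this section all vectors lie in $\mathbb R^n$, and $X=\sigma S+U$. We write $(P,Q)=\mathbb E\langle P,Q\rangle/n$ and $\|P\|^2=(P,P)$. Put
$$L_n=\sqrt{(\kappa-\kappa^2/2)\,n\log n},\qquad \Theta_\theta=\langle\theta,Z\rangle-\tfrac\kappa2(|Z|^2-n).$$

After a rotation, $\Theta_\theta$ is a sum of $n$ i.i.d. terms of variance $|\theta|^2/n+\kappa^2/2$. So if $|\theta|^2/n\to\kappa(1-\kappa)$, the Berry–Esseen theorem gives, for each fixed $x>0$,
$$\Pr(\Theta_\theta\le-xL_n)=n^{-x^2/2+o(1)}+O(n^{-1/2}). \tag{8}$$

### 4.1 An exact identity for the cost

We may assume that agent 2 plays the conditional mean $Y-\hat Z$, where $\hat Z=\mathbb E[Z\mid Y]$. Apply Lemma 6 with $\Sigma=\Omega=\tau^2I$ and $\hat S=(Y-\hat Z/\gamma)/\tau$. Put
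$$\mathcal D=\tfrac1nD(P_{SY}\|Q),\qquad \Psi=\hat Z-(1-d^2)Z+d\gamma(X-\tau S).$$
We claim that every such strategy satisfies
$$\text{cost}=j_*+2d\gamma\,\mathcal D+\|\Psi\|^2/\gamma. \tag{9}$$

To check this, let $y=\|Y\|^2$, $a=(S,Y)$, $h=\|\hat Z\|^2$ and $t=(S,\hat Z)$. Using $(S,Z)=0$, $(Y,Z)=(Y,\hat Z)=1$ and $(Z,\hat Z)=h$, we get
$$\begin{aligned}\text{cost}&=k^2(y-1-2\sigma a+\sigma^2)+1-h,\\ 2\mathcal D&=y/\tau^2+\tau^2+y+h/\gamma^2-2\tau a+2\tau t/\gamma-2/\gamma-2,\\ \|\Psi\|^2/\gamma^2&=h/\gamma^2+d^2y+1+d^2\tau^2+2(d-h-d\tau t)/\gamma-2d-2d^2\tau a.\end{aligned}$$
By (1), $k^2=d\gamma(\gamma+\tau^{-2})$ and $k^2\sigma=\tau d\gamma^2$. With these relations, the constant terms and the coefficients of $y,a,h,t$ agree on the two sides of (9).

### 4.2 Lower bound

It suffices to consider strategies of cost $j_*+O(L_n/n)$. By (9), both $\mathcal D$ and $\|\Psi\|^2$ are then $O(L_n/n)$. We show that $n\mathcal D\ge(1-o(1))L_n$.

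**Step 1: concentration.** Since $P(\mathcal A)\log(1/Q(\mathcal A))\le n\mathcal D+\log2$, events of exponentially small $Q$-probability have vanishing $P$-probability. Hence, in probability,
$$|Y|^2/n\to\tau^2,\qquad |\tau S-Y+\hat Z/\gamma|^2/n\to1.$$
The second vector equals $\Psi/\gamma-\gamma(X-\tau S)-dZ$, and $Z$ is independent of $(S,X)$. It follows that
$$|X|^2/n\to\tau^2-1,\qquad |X-\tau S|^2/n\to(1-d)/\gamma.$$
Together with $|S|^2/n\to1$, this gives $\langle X,X-\tau S\rangle/n\to-d/\gamma$. Therefore
$$\theta:=X/\tau^2+d\gamma(X-\tau S)$$
satisfies $|\theta|^2/n\to\kappa(1-\kappa)$ in probability.

**Step 2: the likelihood ratio is nearly quadratic in the noise.** Let $\ell=\log(dP_Y/dQ_Y)$. The output density is smooth, with logarithmic gradient $-\hat Z$. Thus
$$\nabla\ell(Y)=Y/\tau^2-\hat Z=\theta-\kappa Z-\Psi.$$
For fixed $S$, the function $\ell(X+Z)-\Theta_\theta$ of $Z$ therefore has gradient $-\Psi$. Let $m(S)$ be its conditional mean. The Gaussian Poincaré inequality, $\operatorname{Var}f(Z)\le\mathbb E|\nabla f(Z)|^2$, gives
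$$\ell(Y)=m(S)+\Theta_\theta+\phi,\qquad \mathbb E\phi^2\le n\|\Psi\|^2=O(L_n). \tag{10}$$

**Step 3: the mean must be large.** Like any log-likelihood ratio, $\ell$ satisfies $\Pr(\ell(Y)\le-t)\le e^{-t}$. In particular, $\mathbb E\ell^-\le1$.

Fix $0<x<1$ and $0<\eta<x/3$. Choose $\delta_n\to0$ slowly enough that the event
$$\mathcal G=\big\{\,\big||\theta|^2/n-\kappa(1-\kappa)\big|\le\delta_n\big\}$$
has probability tending to 1. Let $\mathcal B=\mathcal G\cap\{m(S)\le(x-2\eta)L_n\}$, which depends only on $S$.

On $\mathcal B\cap\{\Theta_\theta\le-xL_n\}$, either $\phi>\eta L_n$ or $\ell\le-\eta L_n$. By (8), (10) and Chebyshev's inequality,
$$\Pr(\mathcal B)\,n^{-x^2/2+o(1)}\le O(1/L_n)+e^{-\eta L_n}.$$
Since $x<1$, this forces $\Pr(\mathcal B)\to0$.

Both $\Theta_\theta/L_n$ and $\phi/L_n$ tend to zero in probability. So $\ell(Y)\ge(x-3\eta)L_n$ with probability tending to 1, and
$$n\mathcal D\ge\mathbb E\ell\ge(x-3\eta-o(1))L_n.$$
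Letting $x\uparrow1$ and $\eta\downarrow0$ in (9) proves the lower bound.

### 4.3 Upper bound

Let $\rho=\sqrt{\kappa/(1-d^2)}\in(0,1)$ and $\bar S=\sqrt n\,S/|S|$. Agent 1 selects a point $T$ on the sphere of radius $\sqrt n$, and agent 2 forms an estimate $\hat T$ on that sphere. They play
$$X=d\tau\bar S+(1-d)\tau\rho\,T,\qquad V=d^2Y+(1-d^2)\tau\rho\,\hat T.$$

Write $r=\langle\bar S,T\rangle/n$ and $X^\perp=d\tau(\bar S-rT)$. The following quantities depend only on $r$:
$$y(r)=1+|X|^2/n,\qquad y_\perp(r)=1+|X^\perp|^2/n,\qquad \mathcal R(r)=\tfrac12\log\frac{(1-r^2)\,y(r)}{y_\perp(r)},$$
$$j(r)=k^2|X-\sigma\bar S|^2/n+(1-d^2)^2d^2\tau^2|\bar S-\rho T|^2/n+d^4.$$
Here $j(r)$ is the cost averaged over $Z$, with $T$ in place of $\hat T$ and $\bar S$ in place of $S$. Substitution using (1) gives
$$y(\rho)=\tau^2,\qquad y_\perp(\rho)=\frac1{1-d^2},\qquad \mathcal R(\rho)=0,\qquad j(\rho)=j_*,$$
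$$\mathcal R'(\rho)=-\rho\tau^2(1-d)(\gamma\kappa+\tau^{-2})<0,\qquad j'(\rho)=2d\gamma\,\mathcal R'(\rho).$$
Fix $x>1$, and choose $r_n\to\rho$ with $\mathcal R(r_n)=xL_n/n$. Then
$$j(r_n)=j_*+(2d\gamma x+o(1))L_n/n.$$

Apply the matching lemma on the sphere. Agent 1 uses the uniform law on the band $r_n\le\cos(T,S)\le r_n+n^{-1/2}$. Agent 2 uses the uniform law on the cap $\cos(T,Y)\ge r_n':=r_n+2n^{-1/2}$.

The cosine of a uniform point has density proportional to $(1-r^2)^{(n-3)/2}$. So the ratio of cap measure to band measure is at most $e^{-c_1\sqrt n}$ for some $c_1>0$ and all large $n$. Hence
$$\Pr(\hat T\ne T)\le\Pr(\cos(T,Y)<r_n')+e^{-c_1\sqrt n}.$$

Since $Y-(X^\perp+Z)$ is a multiple of $T$, we have $\sin^2(T,Y)\le|X^\perp+Z|^2/|Y|^2$. Outside an event of probability $O(1/n)$, the quantities $|Z|^2-n$, $\langle\bar S,Z\rangle$ and $\langle T,Z\rangle$ are at most $n^{0.6}$ in absolute value. Then $\langle T,Y\rangle>0$, and Taylor expansion gives
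$$\tfrac12\log\frac{(1-r_n'^2)|Y|^2}{|X^\perp+Z|^2}=\frac{xL_n+\Theta_{\theta'}}n+O(n^{-1/2}),\qquad \theta'=X/\tau^2-(1-d^2)X^\perp.$$
The point $T$ lies in the cap whenever this expression is nonnegative.

The values of $y(\rho)$ and $y_\perp(\rho)$ give $|\theta'|^2/n\to\kappa(1-\kappa)$, uniformly on the band. So (8), applied with a constant between 1 and $x$, yields $\Pr(\hat T\ne T)=O(n^{-1/2})$.

Since $|T-\hat T|\le2\sqrt n$, a decoding error adds $O(1+|Z|/\sqrt n)$ to the cost per copy. Because $\mathbb E\big||Z|/\sqrt n-1\big|=O(n^{-1/2})$, errors add $O(n^{-1/2})$ in expectation. The width of the band and the replacement of $S$ by $\bar S$ also contribute $O(n^{-1/2})$. All these terms are $o(L_n/n)$.

Fixing a codebook whose cost is at most the average, and letting $x\downarrow1$, completes the proof. ∎

## 5. Proof of Theorem 5

**The channel.** On $\mathbb Z_4$, define the distributions
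$$w_1=(3,2,1,2)/8,\qquad w_2=(7,6,5,6)/24.$$
Each gives mass $1/2$ to the even elements. Let $h_j$ be the entropy of $w_j$, and let $\bar h=(h_1+h_2)/2$. The parameters $\beta>0$ and $L$ are chosen below.

- The state $(J,S)$ is uniform on $\{1,2\}\times\mathbb Z_4$.
- The input is $(X,X')\in\mathbb Z_4\times\{0,1\}^L$.
- The output is $(J,Y,Y')$, where $Y=X+N$ and $N\sim w_J$.
- We have $Y'=X'$ if $X+S$ is even and an independent coin of bias $\eta=\beta/(L\log2)$ succeeds. Otherwise $Y'$ is an erasure.
- The distortion is $\delta((j,s),v)=-\log w_{3-j}(v-s)$, for $v\in\mathbb Z_4$.

**A single-letter inequality.** Write $\mathsf H$ for entropy. Fix $j$, a law of $S$, a map $X=f(S)$ and an estimator $v(Y)$. Then
$$\mathsf H(S)-\mathsf H(Y)+h_j-\mathbb E\delta=-\Delta,\qquad \Delta:=\mathbb E\,D\big(P_{S|Y}\,\|\,w_{3-j}(v(Y)-\cdot)\big).$$

If $f$ is nonconstant, then $\Delta>0$. To see this, suppose $\Delta=0$, so that every posterior is a shift of $w_{3-j}$. Choose $s,s'$ with $x=f(s)\ne x'=f(s')$. By Bayes' rule,
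$$\frac{P(s\mid Y=x)\,P(s'\mid Y=x')}{P(s'\mid Y=x)\,P(s\mid Y=x')}=\frac{w_j(0)^2}{w_j(x-x')^2}.$$
For $j=1$, the right side is at least $9/4$ and the left side is at most $49/25$. For $j=2$, the right side contains the prime 7, while the left side is a product of powers of 2 and 3. Both cases are impossible.

By compactness, $\Delta$ has a positive lower bound over all choices with $f$ nonconstant. Let $\beta$ be that bound. Then, for every $f$,
$$\beta\Pr(X+S\text{ even})-\Delta\le\log\frac{1+e^\beta}2. \tag{11}$$
For nonconstant $f$, the left side is at most zero. For constant $f$, the variables $S$ and $Y$ are independent, and (11) is the Gibbs variational inequality.

**The bound on hybrid coding.** In (3), we may assume that the input is a function of $T$ and the state, by adjoining independent randomness to $T$. Then
$$R\le I(T;Y\mid J)-I(T;S\mid J)+\mathsf H(Y')\le\mathsf H(S\mid T,J)-\mathsf H(Y\mid T,J)+\mathsf H(Y').$$

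As $L\to\infty$, we have $\mathsf H(Y')\le\beta\Pr(X+S\text{ even})+o(1)$. Treating $Y'$ as always erased changes the distortion by $O(\eta)$. Both estimates are uniform. Averaging (11) over $(T,J)$ shows that every point of (3) satisfies
$$R-D\le-\bar h+\log\frac{1+e^\beta}2+o(1). \tag{12}$$

**A better scheme.** Both parties know the sequence $J$. Pair the times with $J=1$ with those with $J=2$, leaving $o(n)$ times unpaired with high probability. In each pair, choose a bit $b$ and send
$$X_1=S_2+b,\qquad X_2=S_1+b.$$
Both parity conditions hold exactly when $b\equiv S_1+S_2\pmod 2$.

Let $\pi=e^{2\beta}/(1+e^{2\beta})$, and let $h_{\rm b}$ be binary entropy. By the binary rate–distortion theorem, the bits $b$ can match the parities in a fraction $\pi-o(1)$ of the pairs while coming from a codebook of $\log2-h_{\rm b}(\pi)+o(1)$ nats per pair.

With high probability, at least $(\eta\pi-o(1))n$ packets $X'$ are then delivered. A random erasure code therefore carries any rate below $\beta\pi$. Use it to send the codebook index and the message. The message rate approaches
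$$\beta\pi-\tfrac12\big(\log2-h_{\rm b}(\pi)\big)=\tfrac12\log\frac{1+e^{2\beta}}2.$$

The decoder outputs $V_1=Y_2-b$ and $V_2=Y_1-b$, which gives distortion $\bar h$. Since
$$\tfrac12\log\frac{1+e^{2\beta}}2>\log\frac{1+e^\beta}2,$$
this achievable point violates (12) for large $L$. ∎

## References

1. H. S. Witsenhausen, A counterexample in stochastic optimum control, *SIAM J. Control*, 1968.
2. Y.-C. Ho and K.-C. Chu, Team decision theory and information structures in optimal control problems, Part I, *IEEE Trans. Automat. Control*, 1972.
3. R. Bansal and T. Başar, Stochastic teams with nonclassical information revisited: when is an affine law optimal?, *IEEE Trans. Automat. Control*, 1987.
4. Y. Wu and S. Verdú, Witsenhausen's counterexample: a view from optimal transport theory, *IEEE CDC*, 2011.
5. Y. Lu and T. Li, The exact boundary of linear optimality in Witsenhausen's counterexample, arXiv:2610.25853.
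6. P. Grover and A. Sahai, Witsenhausen's counterexample as assisted interference suppression, *Int. J. Systems, Control and Communications*, 2010.
7. M. Costa, Writing on dirty paper, *IEEE Trans. Inf. Theory*, 1983.
8. C. Choudhuri and U. Mitra, On Witsenhausen's counterexample: the asymptotic vector case, *IEEE ITW*, 2012.
9. P. Grover, A. B. Wagner and A. Sahai, Information embedding and the triple role of control, arXiv:1306.5018.
10. A. Sutivong, M. Chiang, T. Cover and Y.-H. Kim, Channel capacity and state estimation for state-dependent Gaussian channels, *IEEE Trans. Inf. Theory*, 2005.
11. B. Bandemer, C. Tian and S. Shamai, Gaussian state amplification with noisy state observations, arXiv:1302.2178.
12. Y.-C. Huang and K. Narayanan, Joint source-channel coding with correlated interference, arXiv:1009.0304.
13. P. Grover, S. Y. Park and A. Sahai, The finite-dimensional Witsenhausen counterexample, arXiv:1003.0514.
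14. Y.-H. Kim, A. Sutivong and T. Cover, State amplification, arXiv:cs/0703005.
15. P. Cuff and C. Schieler, Hybrid codes needed for coordination over the point-to-point channel, arXiv:1110.0425.
16. M. Le Treust, Joint empirical coordination of source and channel, arXiv:1406.4077.
17. I. Pólik and T. Terlaky, A survey of the S-lemma, *SIAM Review*, 2007.
18. C. T. Li and V. Anantharam, A unified framework for one-shot achievability via the Poisson matching lemma, *IEEE Trans. Inf. Theory*, 2021.
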